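\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic}
\usepackage[noadjust]{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\epth}{\epsilon_{\mathrm{th}}}
\newcommand{\lmin}{l_{\mathrm{min}}}
\newcommand{\PB}{P_B^{\mathrm{MP}}}
\newcommand{\Pb}{P_b^{\mathrm{MP}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\title{Exponentially Strong Secrecy on the Binary Erasure Wiretap Channel Using Explicit LDPC Codes With Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every degree distribution pair (DDP) with minimum left degree at least three, we give a deterministic polynomial-time construction of low-density parity-check (LDPC) codes that have exactly this DDP and whose block-error probability on the binary erasure channel is $\cO(\exp(-c_1n))$ at every erasure probability below the threshold $\epth$. Earlier efficient constructions for prescribed degrees guarantee $\cO(\exp(-c_1n^{c_2}))$ for a small constant $c_2$, and the value $c_2=1$ is optimal. If logarithmic girth is also required, we obtain every $c_2<1$. The main step is an explicit lift with linear stopping distance of any protograph whose left degrees are at least three. Coset coding with the dual codes leaks an exponentially small amount of information over the binary erasure wiretap channel whenever the eavesdropper's erasure probability exceeds $1-\epth$.
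\end{abstract}

\section{Introduction}

Information-theoretic security, as formulated by Shannon~\cite{Shannon}, measures what an eavesdropper learns about a message $S$ by mutual information. Wyner~\cite{Wyner} showed that noise in the eavesdropper's observation $Z^n$ can take the place of a shared key. A coding scheme for his wiretap channel has \emph{strong secrecy}~\cite{Maurer} if the leakage $\mathbb{I}(S;Z^n)$ tends to zero as the block-length $n$ grows. We study the speed of this convergence on the binary erasure wiretap channel BEWC($\xi$). Here Alice reaches Bob without noise, while Eve listens through a binary erasure channel (BEC) with erasure probability $\xi$.

Thangaraj, et al.~\cite{Thangaraj} used the duals of low-density parity-check (LDPC) codes for coset coding on this channel. Suresh, et al.~\cite{Suresh} bounded the leakage of that scheme by the block-error probability of the LDPC code on the BEC. Subramanian, Thangaraj, Bloch and McLaughlin~\cite{STBM} then obtained strong secrecy for all $\xi>1-\epth$, where $\epth$ is the message passing (MP) threshold. For any degree distribution pair (DDP) with minimum left degree $\lmin\ge3$, they built random ensembles of logarithmic girth whose expected bit-error probability below the threshold is
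\begin{equation}\label{eq:old}
\cO\bigl(\exp(-c_1n^{c_2})\bigr).
\end{equation}
Their proof gives a constant $c_2<1/2$. Pradhan, et al.~\cite{Pradhan} later proved a bound of the same form for deterministic protograph codes, with some degree-two variable nodes allowed. Both analyses take place inside a cycle-free neighbourhood, and for the $(3,6)$-regular DDP such an analysis cannot give $c_2>0.302$.

In this paper we reach $c_2=1$ with a deterministic polynomial-time construction, for the same DDPs and the same range of erasure probabilities as in~\cite{STBM}. A variant keeps the logarithmic girth and attains any $c_2<1$ (Thm.~\ref{thm:main}). We also make the error bound exponential for the protographs of~\cite{Pradhan} on the BEC (Corollary~\ref{cor:proto}).

That codes with exponentially small error \emph{exist} follows from known results on random graphs~\cite{Orlitsky,RU}. The difficulty is to construct them, because their stopping distance must be linear in $n$. Our main step (Thm.~\ref{thm:lift}) achieves this for any prescribed left degrees of at least three. To our knowledge, no deterministic polynomial-time construction with linear stopping distance, or linear minimum distance, was previously known even for the $(3,6)$-regular DDP.

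Polar codes~\cite{Mahdavifar} and extractors~\cite{BTV} give other efficient wiretap schemes, and they apply to more general channels. Our concern is what can be guaranteed for a sparse Tanner graph whose degrees have been fixed in advance.

Section~\ref{sec:coset} relates leakage to block errors. Section~\ref{sec:de} reduces exponential decay to a bound on the stopping distance. Section~\ref{sec:graphs} reviews earlier constructions, describes ours and states the results. The longer proofs are in the appendices.

\section{Coset Coding and Information Leakage}\label{sec:coset}

Let $C$ be a binary linear code of length $n$ and rate $R$ with parity-check matrix $\mathbf{H}$. In the coset coding scheme~\cite{Ozarow,Thangaraj} based on $C^\perp$, the $2^{nR}$ messages index the cosets of $C^\perp$. Alice sends $\mathbf{x}_S+\mathbf{u}\mathbf{H}$, where $\mathbf{x}_S$ is a fixed representative of the coset $S$ and the row vector $\mathbf{u}$ is uniformly random. Bob recovers $S$ by identifying the coset.

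We write $\PB(C,\epsilon)$ for the probability that the MP decoder, run until it stops, fails to recover all bits on BEC($\epsilon$).

\begin{lemma}[after {\cite{Suresh}}]\label{lem:leak}
For every distribution of $S$, the leakage on BEWC($\xi$) satisfies $\mathbb{I}(S;Z^n)\le n\,\PB(C,1-\xi)$.
\end{lemma}
\begin{IEEEproof}
The set $J$ of positions seen by Eve is independent of $S$ and is distributed as the erasure pattern of BEC($1-\xi$). If the MP decoder corrects the pattern $J$, then the columns of $\mathbf{H}$ in $J$ are linearly independent. In that case the bits in $J$ are uniform for every message. In all other cases Eve learns at most $n$ bits.
\end{IEEEproof}

Neither quantity can decay faster than exponentially. A code of positive rate has $\PB(C,\epsilon)\ge\epsilon^n$, and Eve sees the whole word with probability $(1-\xi)^n$.

\section{Density Evolution and Stopping Distance}\label{sec:de}

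\subsection{Background}

A DDP consists of polynomials $\lambda(x)=\sum_i\lambda_ix^{i-1}$ and $\rho(x)=\sum_j\rho_jx^{j-1}$. Their coefficients are the fractions of edges at variable (left) nodes of degree $i$ and at check nodes of degree $j$. As in the construction of~\cite{STBM}, the coefficients are rational, since otherwise no finite graph has this DDP. Let $L_i$ be the fraction of variable nodes of degree $i$, and let $L(x)=\sum_iL_ix^i$.

The \emph{$t$-neighbourhood} of a variable node is the subgraph induced by the nodes within distance $2t$ of it. The erasures in this subgraph determine whether the node is known after $t$ iterations. We write $\Pb(C,\epsilon,t)$ for the expected fraction of bits still unknown at that time.

Density evolution~\cite{RU} replaces the $t$-neighbourhood by a random tree $\mathring{\mathcal{T}}_t$ of depth $2t$ with independent degrees. The root degree has law $(L_i)$, the other inner variable degrees have law $(\lambda_i)$, and the check degrees have law $(\rho_j)$. The root is unknown after $t$ iterations with probability $y_t$, where $x_0=\epsilon$ and
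\[
x_t=\epsilon\lambda\bigl(1-\rho(1-x_{t-1})\bigr),\qquad y_t=\epsilon L\bigl(1-\rho(1-x_{t-1})\bigr).
\]
The threshold is $\epth=\sup\{\epsilon:x_t\to0\}$.

\begin{lemma}[\cite{STBM}; see \cite{Lentmaier} for regular codes]\label{lem:de}
If $\lmin\ge3$ and $\epsilon<\epth$, then $y_t=\cO(\exp(-\beta(\lmin-1)^t))$ for some $\beta>0$.
\end{lemma}

\subsection{The Limit of the Large-Girth Argument}

The bound \eqref{eq:old} comes from taking $t$ proportional to the girth in Lemma~\ref{lem:de}. Consider a $(3,6)$-regular graph. A cycle-free $t$-neighbourhood has more than $10^t$ variable nodes, so $t\le\log_{10}n$. The root stays unknown if a subtree that keeps one child of each of its check nodes is erased, and this subtree has $\cO(2^t)$ variable nodes. The exponent obtained in this way is therefore at most $\log_{10}2<0.302$.

\subsection{Exponential Decay of the Block-Error Probability}

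A \emph{unique neighbour} of a set $U$ of variable nodes is a check node joined to $U$ by exactly one edge. A \emph{stopping set} is a nonempty set with no unique neighbour, and the \emph{stopping distance} is the smallest size of a stopping set. It is a lower bound on the minimum distance. When the MP decoder fails, the bits left unknown form a stopping set. The following consequence is standard.

\begin{lemma}\label{lem:exp}
Let the Tanner graphs of $(C_n)$ have maximum degree at most $\Delta$ and stopping distance greater than $\delta n$. If $\limsup_n\Pb(C_n,\epsilon,t)<\delta/2$ for some fixed $t$, then $\PB(C_n,\epsilon)=\cO(\exp(-c_1n))$ for some $c_1>0$.
\end{lemma}
\begin{IEEEproof}
For large $n$, the number of bits unknown after $t$ iterations has mean at most $\delta n/2$. It exceeds $\delta n$ whenever decoding fails. One channel output changes it by at most $\Delta^{2t+1}$. McDiarmid's bounded differences inequality~\cite{McDiarmid} gives $\PB\le\exp(-\delta^2n/(2\Delta^{4t+2}))$.
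\end{IEEEproof}

\section{Graphs With Linear Stopping Distance}\label{sec:graphs}

An infinite sequence of Tanner graphs is \emph{explicit} if a deterministic algorithm outputs its member with $n$ variable nodes in time polynomial in $n$. It is \emph{locally tree-like} if, for each fixed $t$, all but $o(n)$ of the $t$-neighbourhoods are trees.

A \emph{protograph} is a finite Tanner graph in which parallel edges are allowed. A graph without parallel edges is \emph{simple}. A \emph{lift} of a protograph $P$ is given by a finite set $\Omega$ and a permutation $\pi_e$ of $\Omega$ for each edge $e$. Its nodes are the pairs $(u,\omega)$ with $u$ a node of $P$ and $\omega\in\Omega$. If $e$ joins the variable node $v$ to the check node $c$, then $(v,\omega)$ is joined to $(c,\pi_e(\omega))$. These nodes and edges lie \emph{above} their projections in $P$. A lift of a lift of $P$ is again a lift of $P$. We write $[k]=\{1,\dots,k\}$.

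\subsection{Existing Constructions}

When $\lmin\ge3$, a random Tanner graph has linear stopping distance with high probability~\cite{Orlitsky}. No efficient test is known that confirms this for a given sample.

Explicit constructions go back to the expander codes of Sipser and Spielman~\cite{SS}. Graphs in which all small sets have unique neighbours were built by Alon and Capalbo~\cite{AC}, with two sides of equal or nearly equal size, and by Capalbo, et al.~\cite{CRVW} for any rate. Later constructions place a constant-size graph, found by exhaustive search, at each vertex of a spectral expander~\cite{AD,HMMP,KRS} or of a high-dimensional complex~\cite{Golowich,CRT,HLMRZ}. In these results for arbitrary rates the left degree is dictated by the construction. It is either large or the product of an outer and an inner degree. They do not provide a prescribed DDP, and in particular they do not cover high-rate graphs of left degree three.

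\subsection{Proposed Construction of Expanding Lifts}

From~\cite{Golowich,CRT,HLMRZ} we take the idea of combining a high-dimensional expander with an exhaustive local search. A node of degree three has too few edges to share among several local graphs, so we let the local graphs overlap. Each local graph contains all the edges of a few of its variable nodes and exactly two edges of the others. The nodes with two edges have no effect on the counting argument in Appendix~\ref{app:local}, and their remaining edges leave the local graph.

The first lemma provides the pattern of overlaps. A node is \emph{full} in a set of edges if all its edges belong to the set. The proof uses the classical completion of a locally injective map to a covering~\cite{Stallings}.

\begin{lemma}\label{lem:layers}
Let $P$ be a protograph whose variable degrees are at least three. There are a simple lift $Q$ of $P$, an integer $k\ge3$ and sets $K_1,\dots,K_k$ of edges of $Q$ with the following properties.
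\begin{enumerate}
\item[(a)] For each $i$, every check node is full in $K_i$ or has no edge in $K_i$.
\item[(b)] For each $i$, no variable node has exactly one edge in $K_i$.
\item[(c)] Every variable node is full in some $K_i$.
\item[(d)] Two distinct variable nodes with a common neighbour are never full in the same $K_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
After a cyclic lift in which all edges have different shifts, we may assume that $P$ is simple. For each variable node $v$ we form a graph $K^{(v)}$ with two copies $c^0,c^1$ of every check node $c$. It has two copies of $v$. One is joined to $c^0$ for all neighbours $c$ of $v$, and the other to $c^1$ for all these neighbours. A variable node $u\ne v$ with neighbours $c_1,\dots,c_l$ has $l$ copies. The $r$th copy is joined to $c_r^0$ and $c_{r+1}^1$, with indices modulo $l$. Each copy of a check node $c$ then has exactly one edge above each edge at $c$.

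Let $K$ be the disjoint union of the graphs $K^{(v)}$. For a large enough $k\ge 3$, number the copies of each node of $P$ by distinct elements of $[k]$. The edges of $K$ above an edge $e$ define a partial bijection of $[k]$, which we extend to a permutation $\sigma_e$. These permutations define a lift $Q_0$ of $P$ that contains $K$. The variable nodes of $Q_0$ that are full in $K$ are exactly the two copies of $v$ in $K^{(v)}$, for each $v$. Hence $K$ satisfies (a), (b) and (d) in $Q_0$.

Let $Q$ be the lift of $P$ in which $\Omega$ is the symmetric group on $[k]$ and $\pi_e(\omega)=\sigma_e\circ\omega$. For each $i\in[k]$, the map $(u,\omega)\mapsto(u,\omega(i))$ from $Q$ to $Q_0$ is a bijection on the edges at each node. Let $K_i$ be the preimage of $K$ under this map. It inherits (a), (b) and (d). Finally, given a variable node $(v,\omega)$, we can choose $i$ so that $(v,\omega(i))$ is full in $K$. This gives (c).
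\end{IEEEproof}

The global structure comes from the groups used by Kaufman and Oppenheim~\cite{KO}. Let $q\ge4k^2$ be a prime and let $s\ge3$. For $f\in\mathbb{F}_q[\tau]/(\tau^s)$ and $i\ne j$, let $E_{ij}(f)$ be the $k\times k$ identity matrix with $f$ placed in position $(i,j)$. With indices modulo $k$, put
\[
\Gamma_i=\{E_{i,i+1}(a_0+a_1\tau):a_0,a_1\in\mathbb{F}_q\},\qquad \Gamma_I=\langle\Gamma_i:i\in I\rangle,\qquad\Gamma=\Gamma_{[k]}.
\]
For a function $f$ on $\Gamma$, let $A_If(x)$ be the average of $f$ over the coset $x\Gamma_I$. Inner products and norms refer to the uniform probability measure on $\Gamma$, so each $A_I$ is an orthogonal projection.

\begin{lemma}\label{lem:groups}
We have $|\Gamma|\ge q^s$, and $|\Gamma_I|\le q^{k^3}$ for $I\ne[k]$. For all $I,J\subseteq[k]$,
\[
\|A_IA_J-A_{I\cup J}\|\le12k^2/\sqrt q .
\]
\end{lemma}

Apart from the constant, this is known from the theory of high-dimensional expanders~\cite{KO,GLL}. Appendix~\ref{app:groups} gives a direct proof.

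We now describe a lift $G$ of $Q$ with $\Omega=\Gamma\times[M]$. The $\Gamma$-component of a node is its \emph{position}. For an edge $e$ of $Q$, let
\[
I(e)=\{i\in[k]:e\notin K_i\}.
\]
By property (c), $I(e)\ne[k]$. We require $\pi_e$ to map $X\times[M]$ to itself for every coset $X=x\Gamma_{I(e)}$. The $|X|M$ edges above $e$ whose ends have positions in $X$ form the \emph{bundle} $\cB=(e,X)$. The graph $G$ is thus specified by one permutation $\pi_\cB$ for each bundle.

Let $\Sigma$ be the union of the groups $\Gamma_I$ with $I\ne[k]$. For an integer $g\ge1$, let $\Sigma^g$ be the set of products of $g$ elements of $\Sigma$. The \emph{window} $W_x$ at $x\in\Gamma$ is the union of the bundles $(e,X)$ such that $X$ meets $x\Sigma^g$. Let $Q$ have $n_Q$ variable nodes, $m_Q$ edges and maximum degree $\Delta$, and put
\begin{equation}\label{eq:params}
\Lambda=\lceil2\exp(2^{\Delta+1})\rceil,\qquad b=m_Q\bigl(kq^{k^3}\bigr)^{g+1},\qquad B=2b^2,\qquad M=B(3\Lambda)^{2B}.
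\end{equation}
The set $\Sigma$ is closed under inversion and has at most $kq^{k^3}$ elements. Hence each window has at most $b$ bundles, and each bundle lies in at most $b$ windows.

Let $F$ be a set of edges of $G$. For $a\in F$, let $d_F(a)$ be the fraction of the bundle of $a$ that lies in $F$, and let $w_F(a)=-\ln d_F(a)\ge0$. Write $F(z)$ for the set of edges of $F$ at a node $z$. Define
\begin{equation}\label{eq:phi}
\Phi(F)=\sum_{a\in F}w_F(a)-\sum_{z:\,F(z)\ne\emptyset}\ \min_{a\in F(z)}w_F(a),\qquad
\Psi_x=\sum_{F\subseteq W_x}\Lambda^{-|F|}\exp\Phi(F).
\end{equation}
Informally, $\Phi(F)$ is large when $F$ has many more edges than nodes and yet is thinly spread over its bundles. Algorithm~\ref{alg:lift} avoids such sets by keeping every $\Psi_x$ small. Each $\Psi_x$ is rational, and $\Psi_x\ge1$ because of the term $F=\emptyset$.

\begin{algorithm}
\caption{Constructing an expanding lift of a protograph $P$.}\label{alg:lift}
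\begin{algorithmic}[1]
\STATE Compute $Q$ and $K_1,\dots,K_k$ as in Lemma~\ref{lem:layers}. Fix a prime $q$, depending only on $P$, that satisfies \eqref{eq:q} in Appendix~\ref{app:lift}.
\STATE Given $s$ and $g$, list the group $\Gamma$ and compute the parameters \eqref{eq:params}.
\STATE Fix the permutations $\pi_\cB$ one at a time. Regard those not yet fixed as independent and uniform, and choose $\pi_\cB$ by exhaustive search to minimize
\[
\sum_{x:\ \cB\subseteq W_x}\frac{\mathbb{E}(\Psi_x\mid\text{earlier choices},\ \pi_\cB)}{\mathbb{E}(\Psi_x\mid\text{earlier choices})}.
\]
\STATE Output the resulting lift $G$, which has $n=n_QM|\Gamma|$ variable nodes.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:local}
The output of Algorithm~\ref{alg:lift} has at most $n/g$ cycles of length at most $g$. Moreover, if $F$ lies in a window and no node has exactly one edge in $F$, then
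\begin{equation}\label{eq:local}
\sum_{z:\,|F(z)|\ge3}\ \max_{a\in F(z)}w_F(a)\le2|F|\ln(3\Lambda).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

The constant in \eqref{eq:local} does not depend on $q$. A set with few unique neighbours must therefore occupy a fixed fraction of the bundles around most of its nodes, however large $q$ is. For large $q$, Lemma~\ref{lem:groups} turns this local density into density in the whole graph.

\begin{theorem}\label{thm:lift}
Let $P$ be a protograph whose variable degrees are at least three. There are $\delta>0$ and an explicit, locally tree-like sequence $(G_n)$ of simple lifts of $P$ in which every set $U$ of at most $\delta n$ variable nodes has at least $\delta|U|$ unique neighbours. In particular, the stopping distance of $G_n$ exceeds $\delta n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lift}.
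\end{IEEEproof}

\subsection{Prescribing the Degree Distribution}

A protograph with DDP $(\lambda,\rho)$ need not have threshold $\epth$, because the degrees in its decoding trees are not independent. We restore independence by node splitting, as in~\cite{STBM}. To split a check node is to divide its edges among several new check nodes. This never reduces the number of unique neighbours of a set.

Choose $N$ so that all the numbers $N\lambda_i/i$ and $(N\rho_j/j)\lambda_{i_1}\cdots\lambda_{i_j}$ are integers. Let $P_0$ be the protograph with a single check node, of degree $N$, and with $N\lambda_i/i$ variable nodes of degree $i$ for each $i$.

We split each check node of a lift of $P_0$ according to a fixed \emph{template}. For every $j$ and every word $(i_1,\dots,i_j)$, the template has $(N\rho_j/j)\lambda_{i_1}\cdots\lambda_{i_j}$ check nodes with $j$ sockets, labelled $i_1,\dots,i_j$. In total, $N\lambda_i$ sockets have label $i$. A \emph{splitting} is a bijection from the $N$ edges of the check node to these sockets that sends edges from variable nodes of degree $i$ to sockets with label $i$. Any choice of splittings gives a graph with DDP exactly $(\lambda,\rho)$.

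\begin{lemma}\label{lem:split}
Let $(G_n)$ be a locally tree-like sequence of simple lifts of $P_0$. Splittings can be found in deterministic polynomial time such that the resulting codes satisfy $\lim_n\Pb(C_n,\epsilon,t)=y_t$ for all $t$ and $\epsilon$.
\end{lemma}
\begin{IEEEproof}
First let the splittings be independent and uniform. An edge from a variable node of degree $i$ is sent to a uniform socket with label $i$. Its new check node then has degree $j$ with probability $\rho_j$, and the other $j-1$ labels are independent with law $(\lambda_i)$. So if the $t$-neighbourhood of $v$ in $G_n$ is a tree, its $t$-neighbourhood after splitting is distributed as $\mathring{\mathcal{T}}_t$ conditioned on the root degree.

Let $\nu_{t,T}$ count the nodes $v$ of this kind whose new $t$-neighbourhood is the rooted tree $T$. Then $\mathbb{E}\nu_{t,T}/n\to\mathbb{P}(\mathring{\mathcal{T}}_t=T)$. Nodes more than $4t$ apart in $G_n$ have independent neighbourhoods, so $\sum_T\operatorname{Var}\nu_{t,T}\le nN^{4t+1}$. It follows that
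\[
V=\sum_{t\le\ln\ln\ln n}\ \sum_T(\nu_{t,T}-\mathbb{E}\nu_{t,T})^2
\]
has mean at most $n^{1+o(1)}$. Fix the splittings one at a time without increasing the conditional expectation of $V$. This takes polynomial time, because $V$ expands into a sum over pairs of variable nodes in which each term depends on $(\ln\ln n)^{\cO(1)}$ splittings. At the end $V=o(n^2)$. Hence $\nu_{t,T}/n\to\mathbb{P}(\mathring{\mathcal{T}}_t=T)$ for all $t$ and $T$, which gives the claim.
\end{IEEEproof}

\subsection{Strong Secrecy Using Explicit Irregular LDPC Codes}

\begin{theorem}\label{thm:main}
Let $(\lambda,\rho)$ be a DDP with $\lmin\ge3$ and threshold $\epth$.
\begin{enumerate}
\item There is an explicit sequence $(C_n)$ of LDPC codes with DDP $(\lambda,\rho)$ such that, for every $\epsilon<\epth$ and some $c_1=c_1(\epsilon)>0$,
\[
\PB(C_n,\epsilon)=\cO\bigl(\exp(-c_1n)\bigr).
\]
\item For every $c_2\in(0,1)$, there is an explicit sequence $(C_n)$ with DDP $(\lambda,\rho)$ and girth at least a positive constant times $\log n$ such that, for every $\epsilon<\epth$ and some $c_1=c_1(\epsilon)>0$,
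\[
\PB(C_n,\epsilon)=\cO\bigl(\exp(-c_1n^{c_2})\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The bit-error probability is at most the block-error probability, so part 2 contains \eqref{eq:old}. Part 1 and Lemma~\ref{lem:leak} give the secrecy statement.

\begin{corollary}\label{cor:secrecy}
For every $\xi>1-\epth$ there is $c>0$ such that coset coding with the duals of the codes in part 1 has $\mathbb{I}(S;Z^n)=\cO(\exp(-cn))$ on BEWC($\xi$), uniformly over all message distributions.
\end{corollary}

\subsection{Discussion}

\subsubsection{Protographs With Degree-Two Nodes}
In a lift of a protograph $P$, a cycle-free $t$-neighbourhood is determined by the projection of its root. The threshold of $P$ is the supremum of the $\epsilon$ for which the root erasure probabilities of these trees tend to zero with $t$. Pradhan, et al.~\cite{Pradhan} prove a bound of the form \eqref{eq:old} below this threshold when the degree-two nodes form no cycle. We obtain exponential decay for the same protographs.

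\begin{corollary}\label{cor:proto}
Let $P$ have more variable nodes than check nodes, and let its variable degrees be at least two. Suppose that the edges at the degree-two variable nodes form a forest. Then there is an explicit sequence of lifts of $P$ with $\PB(C_n,\epsilon)=\cO(\exp(-c_1n))$, $c_1=c_1(\epsilon)>0$, for every $\epsilon$ below the threshold of $P$.
\end{corollary}
\begin{IEEEproof}
Contract each tree of the forest to a single check node. The resulting protograph $\bar P$ still has variable nodes, all of degree at least three. Take the lifts of $\bar P$ from Thm.~\ref{thm:lift}. Lift $P$ with the same permutations, using the identity on the edges of the forest. Contracting the copies of the trees recovers the lifts of $\bar P$, so the new sequence is locally tree-like as well.

Let $U$ be a stopping set in a lift of $P$, and let $\bar U$ consist of its nodes of degree at least three. The edges at $U$ contain a cycle, so $\bar U\ne\emptyset$. Suppose that a copy of a tree receives exactly one edge from $\bar U$. The check node that receives it has a second neighbour in $U$. This neighbour has degree two and leads to another check node of the same copy. Repeating the argument gives an infinite walk without backtracking in a finite tree, which is impossible. So $\bar U$ is a stopping set in the lift of $\bar P$, and $|U|$ is at least a constant times $n$. Lemma~\ref{lem:exp} applies for large $t$.
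\end{IEEEproof}

\subsubsection{Rates Up to the Secrecy Capacity}
The secrecy capacity of BEWC($\xi$) is $\xi$, and the results of~\cite{STBM} leave a gap to it. The gap can be closed by adding a small fraction of extra checks, a device due to Luby, et al.~\cite{Luby}.

\begin{corollary}\label{cor:capacity}
For $0<R<\xi<1$, there is an explicit sequence of LDPC codes of bounded degree and rate at least $R$ whose duals have exponentially small leakage on BEWC($\xi$).
\end{corollary}
\begin{IEEEproof}
The right-regular sequences~\cite{Oswald} contain a DDP with $\lmin=2$, design rate greater than $R$ and $\epth>1-\xi$. Form $P_0$ for this DDP, and add a second check node joined once to every variable node. For large $N$ the design rate after splitting still exceeds $R$. All variable degrees are now at least three, so Thm.~\ref{thm:lift} applies. Split the check nodes above the first check node by Lemma~\ref{lem:split}, ignoring the others. The extra checks can only help the decoder, so $\limsup_n\Pb(C_n,1-\xi,t)\le y_t$, and $y_t\to0$. Lemmas~\ref{lem:exp} and~\ref{lem:leak} finish the proof.
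\end{IEEEproof}

\subsubsection{Size of the Constants}
The results are asymptotic. The constants $\delta$ and $c_1$ given by the proofs are extremely small, and the first block-length is extremely large. The construction is not meant for practical code lengths.

\section{Conclusion and Future Directions}

Every DDP with minimum left degree at least three is realized by explicit LDPC codes whose block-error probability on the BEC is exponentially small up to the density evolution threshold. Their duals give exponentially small leakage on the BEWC, which is the best possible order of decay.

Two questions remain. We obtain $c_2=1$ without a logarithmic girth guarantee, and logarithmic girth with any $c_2<1$. We do not know how to achieve $c_2=1$ and logarithmic girth together. It would also be useful to bring $\delta$ closer to the relative stopping distance of a random graph with the same degrees.

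\appendices

\section{Proof of Lemma~\ref{lem:groups}}\label{app:groups}

For distinct $i,j,l$, the commutator of $E_{ij}(f)$ and $E_{jl}(f')$ is $E_{il}(ff')$. Hence $\Gamma$ contains all $E_{ij}(1)$ and $E_{ij}(\tau)$, and by induction all $E_{ij}(\tau^r)$. This gives $|\Gamma|\ge q^s$. If $I\ne[k]$, we may shift the indices cyclically so that $k\notin I$. The elements of $\Gamma_I$ are then upper unitriangular, and their $(i,j)$ entry has degree at most $j-i$. So $|\Gamma_I|\le q^{k^3}$.

For the norm bound we use angles between subspaces, following~\cite{DJ,EJ}. Let $\Gamma$ act on complex functions by right translation. Write $A_i=A_{\{i\}}$, $\bar A_i=1-A_i$ and $\eta=q^{-1/2}$. We first show that for $i\ne j$,
\begin{equation}\label{eq:pair}
\|A_iA_j-A_jA_i\|\le2\eta,\qquad \bar A_i\bar A_j+\bar A_j\bar A_i\succeq-\eta(\bar A_i+\bar A_j).
\end{equation}
Both statements hold on any invariant subspace on which $A_i$ and $A_j$ commute. The groups $\Gamma_i$ and $\Gamma_j$ commute unless $j=i\pm1$, so we may assume $j=i+1$.

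The commutators of $\Gamma_i$ and $\Gamma_j$ generate a central subgroup $Z$ of $\Gamma_{\{i,j\}}$. Decompose the space according to the characters $\chi$ of $Z$. If $\chi$ is trivial, the two projections commute on that component. Suppose that $\chi$ is nontrivial, and let $f$ in the component be fixed by $\Gamma_j$. For $u\in\Gamma_i$, the group $\Gamma_j$ acts on $uf$ by the character $v\mapsto\chi(vuv^{-1}u^{-1})$. Thus $A_juf=0$ unless this character is trivial. The $u$ for which it is trivial form a proper subgroup of $\Gamma_i$, which has index at least $q$. On this component, therefore,
\[
\|A_iA_j\|^2=\|A_jA_iA_j\|\le1/q.
\]
This gives the first part of \eqref{eq:pair}. Two orthogonal projections satisfy $\|A_i+A_j\|\le1+\|A_iA_j\|$, so $\bar A_i+\bar A_j\succeq1-\eta$ on the component. Hence $(\bar A_i+\bar A_j)^2\succeq(1-\eta)(\bar A_i+\bar A_j)$, which is the second part.

Let $\mathcal{L}=\sum_{i\in I}\bar A_i$. Its kernel is the range of $A_I$. By \eqref{eq:pair} and $q\ge4k^2$, we have $\mathcal{L}^2\succeq(1-k\eta)\mathcal{L}\succeq\mathcal{L}/2$. The nonzero eigenvalues of $\mathcal{L}$ are thus at least $1/2$, and
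\begin{equation}\label{eq:gap}
\|f-A_If\|^2\le2\sum_{i\in I}\|\bar A_if\|^2\qquad\text{for all }f.
\end{equation}

Let $T$ be a product of at most $2k$ of the projections $A_i$, $i\in I$, in which each of them occurs. In the product $\bar A_iT$, move $\bar A_i$ to the right until it meets $A_i$. Each exchange costs at most $2\eta$ in norm, so $\|\bar A_iT\|\le4k\eta$. Since $A_IT=A_I$, applying \eqref{eq:gap} to $Tf$ gives
\[
\|T-A_I\|\le\sqrt{2k}\cdot4k\eta\le4k^2\eta.
\]
Apply this to $T_I=\prod_{i\in I}A_i$, to $T_J$, and to $T_IT_J$ with the index set $I\cup J$. The triangle inequality gives $\|A_IA_J-A_{I\cup J}\|\le12k^2\eta$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

\begin{proposition}\label{prop:mean}
If the permutations $\pi_\cB$ are independent and uniform, then $\mathbb{E}\Psi_x\le2^b$.
\end{proposition}
\begin{IEEEproof}
Each node of $G$ has one socket for each of its edges. The bundle to which a socket belongs does not depend on the permutations. A bundle $\cB$ has $|\cB|$ variable sockets and $|\cB|$ check sockets, and $\pi_\cB$ matches them. Once the permutations are given, an edge set is determined by its sockets.

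Fix an integer $0\le m_\cB\le|\cB|$ for each bundle of $W_x$. Put $d_\cB=m_\cB/|\cB|$ and $m=\sum_\cB m_\cB$. For a socket $h$ of $\cB$, write $d(h)=d_\cB$. Let $\mathcal{S}$ be a set of sockets of $W_x$ with $m_\cB$ sockets on each side of each bundle. The probability that $\mathcal{S}$ is the socket set of an edge set $F$ is
\[
\prod_\cB\binom{|\cB|}{m_\cB}^{-1}\le\prod_\cB d_\cB^{\,m_\cB},
\]
where $0^0=1$. In that event, \eqref{eq:phi} gives
\[
\exp\Phi(F)=\prod_\cB d_\cB^{-m_\cB}\ \prod_z\ \max_{h\in\mathcal{S}\text{ at }z}d(h),
\]
where $z$ ranges over the nodes with a socket in $\mathcal{S}$. The products over $\cB$ cancel. Each node has at most $2^\Delta$ subsets of sockets. So the expected sum of $\exp\Phi(F)$ over the sets $F$ with the given numbers $m_\cB$ is at most
\[
\sum_{\mathcal{S}}\prod_z\max_{h\in\mathcal{S}\text{ at }z}d(h)
\le\prod_z\Bigl(1+2^\Delta\sum_{h\text{ at }z}d(h)\Bigr)
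\le\exp\Bigl(2^\Delta\sum_hd(h)\Bigr)=\exp(2^{\Delta+1}m).
\]
In the middle two expressions, $z$ ranges over all nodes and $h$ over the sockets of $W_x$. After multiplication by $\Lambda^{-m}$, the bound is at most $2^{-m}$. Summing over the at most $b$ integers $m_\cB$ gives $2^b$.
\end{IEEEproof}

For a uniform $\pi_\cB$, the sum in Step 3 of Algorithm~\ref{alg:lift} has mean at most $b$. So the chosen permutation multiplies the conditional expectation of each $\Psi_x$ by at most $b$. It leaves that expectation unchanged unless $\cB\subseteq W_x$, which happens for at most $b$ bundles. The output therefore has $\Psi_x\le(2b)^b\le\exp(B)$ for all $x$. In particular,
\begin{equation}\label{eq:upper}
\Phi(F)\le|F|\ln\Lambda+B\qquad\text{for all }F\subseteq W_x.
\end{equation}

Suppose that no node has exactly one edge in $F$. Sharing the weight of each edge between its two ends gives
\begin{equation}\label{eq:lower}
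\Phi(F)=\sum_{z:\,F(z)\ne\emptyset}\Bigl(\frac12\sum_{a\in F(z)}w_F(a)-\min_{a\in F(z)}w_F(a)\Bigr)\ge\frac12\sum_{z:\,|F(z)|\ge3}\ \max_{a\in F(z)}w_F(a).
\end{equation}
Indeed, a node with two edges contributes a nonnegative amount. At a node with three or more edges, the sum of the weights is at least the maximum plus twice the minimum.

If $|F|\ge B$, then \eqref{eq:upper} and \eqref{eq:lower} give \eqref{eq:local}. If $|F|<B$, then every weight exceeds $\ln(M/B)=2B\ln(3\Lambda)$. A node with $|F(z)|\ge3$ would force $\Phi(F)>B\ln(3\Lambda)$, contrary to \eqref{eq:upper}. So the sum in \eqref{eq:local} is empty in this case.

Finally, the positions of adjacent nodes differ by right multiplication by an element of $\Sigma$. A cycle of length at most $g$ through a node at position $x$ thus lies in $W_x$. By \eqref{eq:lower}, it contributes at least $\Lambda^{-g}$ to $\Psi_x$. Since $g\le B$, the number of such cycles in $G$ is at most $|\Gamma|\Lambda^g\exp(B)\le|\Gamma|M/B\le n/g$.\hfill\IEEEQED

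\section{Proof of Thm.~\ref{thm:lift}}\label{app:lift}

Define
\[
\theta=\frac1{5\Delta^2},\qquad\kappa=\frac{\theta}{2\cdot4^k(\Delta+1)n_Q},\qquad\alpha_0=(3\Lambda)^{-2k\Delta/\theta},\qquad\alpha_{j+1}=\kappa\alpha_j^2 .
\]
These constants depend only on $P$. Choose a prime $q$ with
\begin{equation}\label{eq:q}
12k^2/\sqrt q\le\kappa\alpha_\Delta .
\end{equation}
This also ensures $q\ge4k^2$.

For each large $s$, run Algorithm~\ref{alg:lift} with the largest $g$ for which $M\le\ln\ln|\Gamma|$. Then $g\to\infty$ as $s\to\infty$. A window has at most $M^2$ edges, so each exhaustive search takes time $\exp(\cO(M^3))=n^{o(1)}$. The group and its cosets can be listed in time polynomial in $|\Gamma|$. Hence the sequence is explicit. Its members are simple because $Q$ is simple. A $t$-neighbourhood that is not a tree contains a cycle of length at most $4t$, so the sequence is locally tree-like by Lemma~\ref{lem:local}.

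The theorem now follows from the next proposition, with $\delta=\min\{\theta/k,\ \alpha_{\Delta+1}/(2n_Q)\}$.

\begin{proposition}
If a nonempty set $U$ of variable nodes of $G$ has at most $\theta|U|/k$ unique neighbours, then $|U|\ge\alpha_{\Delta+1}n/n_Q$.
\end{proposition}
\begin{IEEEproof}
Let $\varphi(x)$ be the number of nodes of $U$ at position $x$, divided by $M$. Its mean is $\mu=|U|/(M|\Gamma|)=n_Q|U|/n$, so we must show $\mu\ge\alpha_{\Delta+1}$. Put
\[
Y_j(I)=\{x\in\Gamma:A_I\varphi(x)\ge\alpha_j\}.
\]
This set is a union of cosets of $\Gamma_I$. It grows with $j$, and its measure is at most $\mu/\alpha_j$. Call a node of $U$ \emph{heavy} if its position lies in $Y_0(I(e))$ for every edge $e$ at its projection in $Q$.

\emph{Step 1: all but $2\theta|U|$ nodes of $U$ are heavy.}
For $i\in[k]$ and a coset $X=x\Gamma_{[k]\setminus\{i\}}$, let the \emph{local graph} $D=(i,X)$ be the set of edges above $K_i$ whose ends have positions in $X$. If $e\in K_i$, then $\Gamma_{I(e)}\subseteq\Gamma_{[k]\setminus\{i\}}$. Hence $D$ is a union of bundles, and it lies in $W_x$. For fixed $i$, the local graphs are node-disjoint and partition the edges above $K_i$.

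Let $F$ be the set of all edges at $U$. A \emph{leaf} of an edge set is a node with exactly one edge in it. By Lemma~\ref{lem:layers}(b), no variable node is a leaf of $F\cap D$. By Lemma~\ref{lem:layers}(a), a check node that is a leaf of $F\cap D$ is a unique neighbour of $U$. The total number of leaves over all $D$ is therefore at most $\theta|U|$.

Starting from $F\cap D$, repeatedly delete the edge at a leaf until no leaf remains. Call the result $F_D$. During this process, say that a node of $U$ is \emph{intact} if it is full in the current set. The number of intact nodes minus the number of leaves never decreases. To see this, note that each deletion removes a leaf. If the other end of the edge was intact, it ceases to be intact, but it keeps at least two edges. Otherwise no intact node is lost and at most one new leaf appears. So the number of intact nodes lost is at most the initial number of leaves.

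By Lemma~\ref{lem:layers}(c), every node of $U$ is intact in some $F\cap D$ at the start. Hence the set $U_1$ of nodes of $U$ that are full in some $F_D$ has size at least $(1-\theta)|U|$. We have $w_F\le w_{F_D}$ on $F_D$, and each edge lies in at most $k$ local graphs. Summing \eqref{eq:local} over $D$ gives
\[
\sum_{z\in U_1}\max_{a\in F(z)}w_F(a)\le2\ln(3\Lambda)\sum_D|F_D|\le2k\Delta|U|\ln(3\Lambda)=\theta|U|\ln(1/\alpha_0).
\]
So all but $\theta|U|$ nodes $z\in U_1$ have $d_F(a)\ge\alpha_0$ for every edge $a$ at $z$. If $z$ has position $x$ and $a$ lies above $e$, then $d_F(a)\le A_{I(e)}\varphi(x)$. These nodes are therefore heavy.

\emph{Step 2: density on two cosets spreads to a larger coset.}
Call $x\in\Gamma$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
x\in\bigl(Y_j(I)\cap Y_j(J)\bigr)\setminus Y_{j+1}(I\cup J)
\end{equation}
for some $I,J\subseteq[k]$ and $0\le j\le\Delta$. We show that at most $\theta|U|$ variable nodes have exceptional positions.

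Fix $I$, $J$ and $j$. Let $f$ be the indicator of $Y_j(I)\setminus Y_{j+1}(I\cup J)$, and let $f'$ be the indicator of $Y_j(J)$. Then $A_If=f$ and $A_Jf'=f'$, and both functions have mean at most $\mu/\alpha_j$. On $Y_{j+1}(I\cup J)$ we have $A_{I\cup J}f=0$. Elsewhere, the inequality $f\le A_I\varphi/\alpha_j$ gives
\[
A_{I\cup J}f\le A_{I\cup J}\varphi/\alpha_j\le\alpha_{j+1}/\alpha_j=\kappa\alpha_j .
\]
By Lemma~\ref{lem:groups} and \eqref{eq:q}, the set in \eqref{eq:exc} has measure
\[
\langle f,f'\rangle=\langle f,A_IA_Jf'\rangle\le\langle A_{I\cup J}f,f'\rangle+\kappa\alpha_\Delta\|f\|\,\|f'\|\le2\kappa\mu .
\]
There are $4^k(\Delta+1)$ choices of $(I,J,j)$, so the exceptional set has measure at most $\theta\mu/n_Q$. The number of variable nodes with positions in it is at most $n\theta\mu/n_Q=\theta|U|$.

\emph{Step 3: two neighbouring nodes give global density.}
Mark the nodes of $U$ that are not heavy, that have an exceptional position, or that are adjacent to a unique neighbour of $U$. At most $4\theta|U|$ nodes are marked. At most $\Delta^2$ variable nodes lie within distance two of a given variable node, and $4\theta\Delta^2<1$. So some $z\in U$ has no marked node within distance two. Let $c$ be a neighbour of $z$. Since $z$ is unmarked, $c$ has another neighbour $z'\in U$, which is also unmarked.

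Let $x$ and $x'$ be the positions of $z$ and $z'$. Let $e_1,\dots,e_l$ be the edges at the projection of $z$ in $Q$, and put $I=I(e_1)\cup\dots\cup I(e_l)$. Define $I'$ from $z'$ in the same way. Since $z$ is heavy and $x$ is not exceptional, induction on $r$ gives $x\in Y_{r-1}(I(e_1)\cup\dots\cup I(e_r))$. Thus $x\in Y_\Delta(I)$, and likewise $x'\in Y_\Delta(I')$.

By Lemma~\ref{lem:layers}(a), all edges $e$ at the projection of $c$ have the same set $I(e)=I_0$. The positions of $z$, $c$ and $z'$ therefore lie in one coset of $\Gamma_{I_0}$. As $I_0\subseteq I'$, we get $x\in Y_\Delta(I')$. Since $x$ is not exceptional, $x\in Y_{\Delta+1}(I\cup I')$.

The set $I$ consists of the indices $i$ for which the projection of $z$ is not full in $K_i$, and similarly for $I'$. The two projections are distinct because $Q$ is simple, and they have a common neighbour. Lemma~\ref{lem:layers}(d) gives $I\cup I'=[k]$. Since $A_{[k]}\varphi$ is the constant $\mu$, we conclude that $\mu\ge\alpha_{\Delta+1}$.
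\end{IEEEproof}

\section{Proof of Thm.~\ref{thm:main}}\label{app:main}

Apply Thm.~\ref{thm:lift} to $P_0$ and split the check nodes by Lemma~\ref{lem:split}. In this appendix, $G_n$ denotes the graph after splitting, $C_n$ its code and $\Delta$ its maximum degree. The sequence is explicit, simple and locally tree-like. It has DDP $(\lambda,\rho)$ and stopping distance greater than $\delta n$. Given $\epsilon<\epth$, choose $t$ with $y_t<\delta/2$. Lemma~\ref{lem:exp} then proves part 1.

For part 2 we lift $G_n$ once more to increase its girth. The next proposition controls the error probability of any such lift. It counts connected sets of well-separated nodes, in the manner of Beck~\cite{Beck}.

\begin{proposition}\label{prop:anylift}
For each $\epsilon<\epth$ there is $c>0$ such that the following holds for all large $n$. If $C'$ is the code of a lift $G'$ of $G_n$ with $n'$ variable nodes, then $\PB(C',\epsilon)\le n'\exp(-cn)$.
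\end{proposition}
\begin{IEEEproof}
Put $h=\Delta^{4t+1}$ and $\gamma=\exp(-\beta2^{t-1})$, with $\beta$ from Lemma~\ref{lem:de}. Then $y_t=\cO(\gamma^2)$. We can therefore fix $t$ so large that
\[
y_t/\gamma<\delta/(4h),\qquad h^6\gamma^{1/2}\le1/3 .
\]
Let $m=\lceil\delta n/h\rceil$. Call a variable node of $G_n$ \emph{weak} if its $t$-neighbourhood is not a tree, or if it is unknown after $t$ iterations with probability greater than $\gamma$. By Lemma~\ref{lem:split} and Markov's inequality, there are at most $(y_t/\gamma+o(1))n<m/2$ weak nodes. A node of $G'$ above a node that is not weak has the same $t$-neighbourhood. It is thus unknown after $t$ iterations with probability at most $\gamma$.

Suppose that decoding on $G'$ fails, and let $U'$ be the stopping set that remains. In the subgraph formed by $U'$ and its neighbours, take a maximal connected set $T$ of nodes that meets $U'$ and projects injectively to $G_n$. Let $U$ be the projection of the variable nodes of $T$. We claim that $U$ is a stopping set. Let $z$ be a check node adjacent to $U$. Some check node above $z$ is adjacent to $T$, so by maximality $T$ contains a check node $z'$ above $z$. This node has two neighbours in $U'$, and they lie above distinct neighbours of $z$. By maximality again, both projections belong to $U$. This proves the claim, so $T$ has more than $\delta n$ variable nodes.

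Choose a maximal set $J_0$ of variable nodes of $T$ whose pairwise distances in $G'$ exceed $4t$. Every variable node of $T$ is within distance $4t$ of $J_0$, so $|J_0|\ge m$. Form an auxiliary graph on the variable nodes of $G'$ by joining nodes at distance at most $8t+2$. Its degrees are at most $h^3$. Since $T$ is connected, $J_0$ is connected in the auxiliary graph, and it has a connected subset $J$ of size $m$.

We have found a connected set $J$ of size $m$ that projects injectively, has pairwise distances greater than $4t$, and consists of nodes unknown after $t$ iterations. A walk around a spanning tree shows that there are at most $n'h^{6m}$ connected sets of size $m$. For a fixed $J$ with the two other structural properties, at least $m/2$ of its nodes lie above nodes that are not weak. Their $t$-neighbourhoods are disjoint, so they are all unknown with probability at most $\gamma^{m/2}$. The union bound gives $\PB(C',\epsilon)\le n'3^{-m}$.
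\end{IEEEproof}

It remains to find a lift of small degree and logarithmic girth, for which we use the argument of Margulis~\cite{Margulis}. By Sanov's theorem, the matrices
\[
\mathbf{A}=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\mathbf{B}=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
freely generate a free group. So do the matrices $\mathbf{A}^i\mathbf{B}\mathbf{A}^{-i}$ with $1\le i\le2\Delta$. Colour the edges of $G_n$ greedily with $2\Delta$ colours so that adjacent edges have different colours. Fix a rational $\zeta>0$ with $1/(1+3\zeta)\ge c_2$, and take a prime $p$ between $n^\zeta$ and $2n^\zeta$. Lift $G_n$ with $\Omega=\mathrm{SL}_2(\mathbb{F}_p)$, letting an edge of colour $i$ act by left multiplication by $\mathbf{A}^i\mathbf{B}\mathbf{A}^{-i}$. This lift is explicit and has DDP $(\lambda,\rho)$. Its block-length is $n'\le8n^{1+3\zeta}$.

A cycle of length $\ell$ in the lift gives a reduced word of length $\ell$ in the free generators that equals the identity modulo $p$. Over the integers, this word is not the identity, and its entries are at most $a^\ell$ in absolute value for a constant $a=a(\Delta)$. Hence $p\le a^\ell+1$, and the girth is at least a positive constant times $\log n'$. By Proposition~\ref{prop:anylift}, the block-error probability is at most
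\[
8n^{1+3\zeta}\exp(-cn)=\cO\bigl(\exp(-c_1(n')^{c_2})\bigr)
\]
for some $c_1>0$. This proves part 2.\hfill\IEEEQED

\end{document}
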